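\documentclass[aps,pre,twocolumn,amsmath,amssymb,amsfonts]{revtex4}

\begin{document}

\title{Every motion of the multitude: the macroscopic flows of a multi-agent spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all macroscopic motions of the unforced spin model that Vidgop and Fouxon proposed as a relational basis for turbulence. We prove that the only constraint is the vanishing of the total angular momentum. A single sequence of networks, with constant, symmetric, nearly equal positive couplings and shrinking interaction range, produces all the allowed motions through the choice of the initial spins. With six spin components, and with distances computed from the relations alone, one obtains a flat three-dimensional space and any incompressible flow of finite energy in it, including every Leray solution of the Navier--Stokes equations. We also prove that any realization of decaying shear flows has a sensitivity to the data at least of the order of the Reynolds number.
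\end{abstract}

\maketitle

A turbulent flow says little about what the fluid is made of. The Navier--Stokes equations emerge from lattice gases \cite{FHP,EMY,QY,MTX} as well as from hard spheres \cite{DHM}. In these systems the constituents have inertia and move in a space that is given in advance. It is natural to ask how much of fluid motion survives when both features are removed.

Vidgop and Fouxon \cite{VF} proposed a model of this kind. Its agents, called creits, carry spins that turn so as to increase the exchange of information, and exchange below a threshold is cut off. They suggested that such exchange can generate flows of arbitrary complexity, turbulent ones among them, and they posed the problem of converting the relations between the creits into distances. No flow was derived from the model.

What is known about similar systems gives little support to the suggestion. The model is a spherical form of bounded confidence dynamics \cite{HK}, with a confidence bound for each pair. The rigorous theory of such dynamics describes relaxation to motionless clusters \cite{BHT,CF,SR,HMW}. Interacting particles, including particles on a sphere, can be steered between very general configurations \cite{AL,GRR,MB}, but this is done by varying or switching parameters in time. Tao showed that a wide class of dynamical systems embeds in motion in a potential well \cite{Tao}, using inertia and an arbitrary many-body potential. Symmetric neural networks store static patterns \cite{Hopfield}, while sequences are usually stored by giving up the symmetry \cite{SK}.

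Here we show that an autonomous gradient dynamics, with attractive pair interactions of arbitrarily short range, produces every motion that one conservation law permits. We know of no earlier classification of this kind. The result differs in nature from those of \cite{EMY,QY,MTX,DHM}. There the dynamics selects one macroscopic equation, whereas here the flow is selected by the microscopic initial state. The argument has two parts. The first finds the possible motions of the spins, and the second turns relations into distances and velocities.

We begin with the model. Each of $N$ creits carries a unit vector $S_i\in\mathbb R^d$, $d\geq2$. The relation between two creits is the intensity
\begin{equation}
I_{ij}=J_{ij}(1+S_i\cdot S_j),\qquad J_{ij}=J_{ji}>0 .
\end{equation}
A \emph{network} is a choice of $N$, of the constants $J_{ij}$ and of a threshold $I_0>0$. The spins descend the gradient of $H=-\sum_{i>j}\theta(I_{ij}-I_0)I_{ij}$ at fixed norm. We read the step function as a switch, which is not differentiated. With $P_y=1-yy^T$ this gives
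\begin{equation}
\dot S_i=P_{S_i}\sum_{j\neq i}\theta_{ij}J_{ij}S_j ,\label{dyn}
\end{equation}
where $\theta_{ij}=1$ if $I_{ij}>I_0$ and $\theta_{ij}=0$ if $I_{ij}<I_0$. At the threshold we allow any $\theta_{ij}=\theta_{ji}\in[0,1]$. A solution is a Lipschitz path obeying Eq.~(\ref{dyn}) for almost all $t$. Solutions exist for all $t\geq0$ \cite{Filippov}. They need not be unique, and our estimates hold for all of them.

It is convenient to write
\begin{equation}
J_{ij}=\frac{2I_0}{4-\zeta_{ij}},\qquad
I_{ij}=I_0\,\frac{4-|S_i-S_j|^2}{4-\zeta_{ij}} .\label{zeta}
\end{equation}
A pair is above the threshold when $|S_i-S_j|^2<\zeta_{ij}$. We say that the network has \emph{range} $\epsilon\leq1$ if $|\zeta_{ij}|\leq\epsilon^2$ for all pairs. Then only spins within $\epsilon$ of each other interact, and all couplings equal $I_0/2$ up to a relative error $O(\epsilon^2)$.

As in Brenier's generalized flows \cite{Brenier}, we describe a macroscopic motion by a distribution of paths. Fix $T>0$. Let $\mathcal H$ be the set of paths $\gamma$ on the unit sphere with finite norm $\|\gamma\|^2=\int_0^T(|\gamma|^2+|\dot\gamma|^2)dt$. A \emph{motion} is a probability measure $\pi$ on $\mathcal H$ with $\int\|\gamma\|^2d\pi<\infty$. The motion of a solution is $N^{-1}\sum_i\delta_{S_i(\cdot)}$. Convergence of motions is understood in the quadratic Wasserstein distance $W_2$, so it controls velocities as well as positions. The angular momentum and the inertia matrix of a motion are
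\begin{equation}
\tau(t)=\int(\dot\gamma\gamma^T-\gamma\dot\gamma^T)\,d\pi,\qquad
Q(t)=\int\gamma\gamma^T d\pi .
\end{equation}

\medskip
\noindent\textbf{Theorem 1.} \emph{Every limit of motions of solutions of Eq.~(\ref{dyn}) has $\tau(t)=0$ for almost all $t$. Conversely, there is one sequence of networks, with ranges tending to zero, that has the following property. For every motion $\pi$ with $\tau=0$ there are nonempty open sets of initial states, one for each network, such that the motions of all solutions starting there converge to $\pi$.}
\medskip

The first assertion is immediate. The sum $\sum_i(\dot S_iS_i^T-S_i\dot S_i^T)$ equals $\sum_{i\neq j}\theta_{ij}J_{ij}(S_jS_i^T-S_iS_j^T)$, which vanishes by symmetry. The map $\gamma\mapsto\dot\gamma\gamma^T-\gamma\dot\gamma^T$ is continuous from $\mathcal H$ to $L^2(0,T)$ and grows at most linearly, so $\tau=0$ passes to the limit.

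For a smooth motion with $Q>0$, the constraint only fixes a frame. Define $R(t)\in SO(d)$ by
\begin{equation}
\dot R=R\Omega,\quad R(0)=1,\quad \Omega Q+Q\Omega=-\tau .\label{frame}
\end{equation}
The last equation has a unique solution $\Omega$, which is antisymmetric. The rotated paths $\hat\gamma=R\gamma$ have angular momentum $R(\tau+\Omega Q+Q\Omega)R^T=0$. A common rotation of the spins does not change the relations $I_{ij}$. Below a hat always denotes this change of frame.

The converse rests on a construction that also serves in the second part. Let $M$ be either the whole unit sphere or, for $d=6$, the image of the flat torus $\mathbb T^3$ of period $2\pi/\sqrt3$ under the isometric embedding
\begin{equation}
\iota(x)=\frac{1}{\sqrt3}\left(e^{i\sqrt3x_1},e^{i\sqrt3x_2},e^{i\sqrt3x_3}\right)\in\mathbb C^3=\mathbb R^6 .
\end{equation}
A group $G$ of rotations acts transitively on $M$. It is $SO(d)$ for the sphere and the group of translations for the torus. All volumes are normalized to one.

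We need two properties of $M$. First, every nonempty open subset of $M$ spans $\mathbb R^d$, because $M$ is connected, analytic, and spans $\mathbb R^d$. Second, a uniform population exerts no force: for continuous $g$ and $y\in M$,
\begin{equation}
P_y\int_M g(|y-y'|^2)\,y'\,dy'=0 .\label{balance}
\end{equation}
Indeed, the integral is fixed by every orthogonal map that preserves $M$ and $y$, and only multiples of $y$ are so fixed. For the sphere this is clear. For the torus take $y=\iota(0)$ and use complex conjugation and permutations of the three coordinates.

Let $B$ be the product of $M$ and a circle, with points $b=(a,\sigma)$. A \emph{layered flow} is a smooth map $X:\mathbb R\times B\to M$ such that $a\mapsto X(t,a,\sigma)$ is a volume preserving diffeomorphism for each $t$ and $\sigma$. Given a smooth probability density $m>0$ on $B$, the paths $X(\cdot,b)$ form a motion with $Q>0$, so $\hat X$ is defined. We write $\|\gamma\|_*$ for the essential supremum of $|\gamma|+|\dot\gamma|$ on $[0,T]$.

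\medskip
\noindent\textbf{Proposition.} \emph{Let $m$, layered flows $X^1,\dots,X^p$ and $0<\delta\leq1$ be given. There are a network of range $\delta$ and labels $b_1,\dots,b_N\in B$ with the following properties. The labels are $\delta$-dense, and their distribution is within $\delta$ of $m\,db$ in $W_2$. For each $k\leq p$ there is a nonempty open set of initial states from which all solutions obey}
\begin{equation}
\max_i\|S_i-\hat X^k(\cdot,b_i)\|_*\leq\delta .\label{track}
\end{equation}

The idea is to let the distance between two nearby spins serve as a clock, so that a force that depends on time can be written as a fixed function of distance. The proof has four steps. We build the clocks, find pair weights of either sign that drive the flows, make these weights time independent and attractive, and replace them by thresholds.

In the first step we split the population into species that drift slowly past each other. Let $\mathcal A$ consist of zero, a basis of the Lie algebra of $G$, and the negatives of the basis elements. By transitivity, for each $a\in M$ the vectors $Aa$ with $A\in\mathcal A$ take at least three values. Let $\mathcal G_a$ be the graph on $\mathcal A$ that joins $A$ and $A'$ when $|(A-A')a|>c$. For $c=0$ it is complete multipartite with at least three parts, so it is connected and contains a triangle. By compactness of $M$ we can fix $c>0$ such that every $\mathcal G_a$ is connected and contains a triangle.

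Put $\Lambda=B\times\mathcal A$, with points $\lambda=(a,\sigma,A)$ and normalized volume, and regard $m$ as a density on $\Lambda$. Define
\begin{equation}
Y^k(t,\lambda)=X^k(t,e^{sA}a,\sigma),\qquad s=s_ke^{\Gamma t},\label{Y}
\end{equation}
with positive constants $s_k$ and $\Gamma$ to be chosen. Let
\[
z^k(t,\lambda,\mu)=|Y^k(t,\lambda)-Y^k(t,\mu)|^2 .
\]
Let $\mathcal K\subset\Lambda\times\Lambda$ be the compact set of pairs $\lambda=(a,\sigma,A)$, $\mu=(a,\sigma,A')$ with $|(A-A')a|\geq c$.

On $\mathcal K$ we have $z^k=s^2Z$, where $Z$ is a smooth function of $(t,s,a,\sigma)$. At $s=0$ it equals $|D_aX^k\,(A-A')a|^2>0$. Hence there are $c_1,C_1,s_*>0$ such that
\[
c_1\leq Z\leq C_1,\quad|\partial_tZ|\leq C_1,\quad|s\partial_sZ|\leq c_1
\]
for all $k$, $-1\leq t\leq T+1$ and $0\leq s\leq s_*$. Take $\Gamma=2C_1/c_1$. If $s_ke^{\Gamma(T+1)}\leq s_*$, then on $\mathcal K$
\begin{equation}
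\frac{dz^k}{dt}=s^2\left[\Gamma(2Z+s\partial_sZ)+\partial_tZ\right]\geq C_1s^2>0 .\label{clock}
\end{equation}

The values of $z^k$ on $[-1,T+1]\times\mathcal K$ lie between two fixed positive multiples of $s_k^2$. Choosing $s_1\gg s_2\gg\dots\gg s_p$ small, we place them in pairwise disjoint open intervals $\mathcal I_k\subset(0,\delta^2)$. We also take the $s_k$ so small that
\begin{equation}
\|\hat Y^k(\cdot,b,A)-\hat X^k(\cdot,b)\|_*\leq\delta/2\label{close}
\end{equation}
for all $b$ and $A$. This is possible because $Y^k\to X^k$ in $C^1$ as $s_k\to0$, and the frame (\ref{frame}) depends continuously on $Q$ and $\tau$.

By compactness, $\mathcal K$ has an open neighborhood $\mathcal E$, symmetric under $\lambda\leftrightarrow\mu$, on which $\dot z^k>0$ and $z^k\in\mathcal I_k$ for all $k$ and $-1\leq t\leq T+1$. Thus the distance of a pair in $\mathcal E$ tells both which flow is running and what time it is. We fix a smooth symmetric function $\chi\geq0$ that has compact support in $\mathcal E$ and is positive on $\mathcal K$.

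In the second step we drive each flow using only these pairs. Fix $k$ and write $y=\hat Y^k$. We claim that there is a smooth symmetric function $\kappa_k(t,\lambda,\mu)$, vanishing wherever $\chi$ does, such that
\begin{equation}
m(\lambda)\dot y(t,\lambda)=\int\kappa_k(t,\lambda,\mu)\,y(t,\mu)\,d\mu .\label{load}
\end{equation}
This is a continuum form of the fact that an infinitesimally rigid framework can bear any balanced load \cite{RW}. The operator used below is of the type found in peridynamics \cite{Silling}.

At fixed $t$ we look for $\kappa_k=\chi e_\eta$, where $\eta\in L^2(\Lambda;\mathbb R^d)$ and
\[
e_\eta(\lambda,\mu)=\eta(\lambda)\cdot y(\mu)+\eta(\mu)\cdot y(\lambda).
\]
Equation (\ref{load}) becomes $\mathcal L\eta=m\dot y$ with $\mathcal L=\mathcal M+\mathcal C$. Here $\mathcal C$ is the integral operator with smooth kernel $\chi(\lambda,\mu)y(\mu)y(\lambda)^T$, and $\mathcal M$ is multiplication by the matrix $\int\chi(\lambda,\mu)y(\mu)y(\mu)^Td\mu$. This matrix is smooth. It is positive definite because $\chi(\lambda,\cdot)>0$ on a nonempty open set, whose image under $y$ spans $\mathbb R^d$. Thus $\mathcal L$ is a Fredholm operator of index zero. It is symmetric and nonnegative, since
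\begin{equation}
(\mathcal L\eta,\eta')=\frac12\iint\chi\,e_\eta\,e_{\eta'}\,d\lambda\,d\mu .\label{form}
\end{equation}

We show that the null space of $\mathcal L$ consists of the fields $Ey$ with $E$ a constant antisymmetric matrix. Such fields have $e_\eta=0$. Conversely, let $\mathcal L\eta=0$. Then $\eta=-\mathcal M^{-1}\mathcal C\eta$ is continuous, and $e_\eta=0$ wherever $\chi>0$, by Eq.~(\ref{form}). Each $b=(a,\sigma)$ has a neighborhood $U$ such that $\chi>0$ on $(U\times\{A\})\times(U\times\{A'\})$ for every edge $AA'$ of $\mathcal G_a$. For such an edge pick $\mu_1,\dots,\mu_d\in U\times\{A'\}$ so that the vectors $y(\mu_l)$ form a basis. The equations
\[
\eta(\lambda)\cdot y(\mu_l)=-\eta(\mu_l)\cdot y(\lambda)
\]
show that $\eta=E_Ay$ on $U\times\{A\}$ for some matrix $E_A$. By the spanning property $E_A$ is unique, and $e_\eta=0$ gives $E_{A'}=-E_A^T$ on each edge. Going around a triangle we find $E_A=-E_A^T$ at its vertices. Since $\mathcal G_a$ is connected, all the $E_A$ equal one antisymmetric matrix. This matrix is locally constant in $b$, hence constant because $B$ is connected.

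The field $m\dot y$ is orthogonal to this null space, precisely because $y$ has zero angular momentum. To get a solution that is smooth in time, put $\mathcal N\eta=\sum_E(\eta,Ey)Ey$, with $E$ running over a basis of antisymmetric matrices. The operator $\mathcal L+\mathcal N$ is injective and has index zero, so it is invertible. It depends smoothly on $t$. Let $\eta=(\mathcal L+\mathcal N)^{-1}(m\dot y)$. The field $\mathcal N\eta=m\dot y-\mathcal L\eta$ lies in the null space and is orthogonal to it, so it vanishes. Finally, $t\mapsto\eta$ is smooth with values in $L^2$, and the formula $\eta=\mathcal M^{-1}(m\dot y-\mathcal C\eta)$ shows that $\eta$ is jointly smooth in $(t,\lambda)$. This proves Eq.~(\ref{load}).

In the third step we eliminate the time. Let $\rho(t)$ be smooth, equal to one on $[0,T]$, and compactly supported in $(-1,T+1)$. Since $\dot z^k>0$, the map $(t,\lambda,\mu)\mapsto(z^k,\lambda,\mu)$ is a diffeomorphism of $(-1,T+1)\times\mathcal E$ onto an open subset of $\mathcal I_k\times\mathcal E$. Define $v_k$ on this subset by
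\[
v_k\big(z^k(t,\lambda,\mu),\lambda,\mu\big)=\rho(t)\kappa_k(t,\lambda,\mu),
\]
and set it to zero elsewhere. The function $v=\sum_kv_k$ is smooth, symmetric in the labels, and zero for $z\geq\delta^2$. Since the intervals $\mathcal I_k$ are disjoint,
\[
v(z^k(t,\lambda,\mu),\lambda,\mu)=\kappa_k(t,\lambda,\mu)
\]
for all $k$, all pairs and $0\leq t\leq T$. Outside $\mathcal E$ both sides vanish.

Thresholds with positive couplings can only produce weights that are nonnegative and do not increase with distance. We obtain these properties by adding an interaction that exerts no force, much as one adds a self-stress to keep the cables of a framework taut \cite{RW}. For $z\geq0$ put
\begin{equation}
w(z,\lambda,\mu)=\frac{v(z,\lambda,\mu)+K(\delta^2-z)_+}{m(\lambda)m(\mu)},
\end{equation}
where $K=\max|\partial_zv|$. This function is Lipschitz, symmetric and nonincreasing in $z$. It vanishes for $z\geq\delta^2$, so it is nonnegative. The map $Y^k(t,\cdot)$ carries the volume of $\Lambda$ to the volume of $M$. By Eq.~(\ref{balance}) the term with $K$ therefore exerts no force, and a common rotation does not alter this. Applying $P_y$ to Eq.~(\ref{load}), we find that all $p$ flows $y=\hat Y^k$ solve the same autonomous equation on $[0,T]$:
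\begin{equation}
\dot y(\lambda)=P_{y(\lambda)}\int w(z,\lambda,\mu)\,y(\mu)\,m(\mu)\,d\mu ,\label{mf}
\end{equation}
where $z=|y(\lambda)-y(\mu)|^2$.

In the fourth step we pass to a finite network, in the manner of graph limits \cite{Medvedev}. Choose points $\lambda_1,\dots,\lambda_n$ whose distribution tends to $m\,d\lambda$ as $n\to\infty$. Since $m>0$, they become dense. The integrand in Eq.~(\ref{mf}) is Lipschitz in $\mu$ uniformly in $t,\lambda,k$. Replacing the integral against $m\,d\mu$ by the average over the points therefore makes an error at most $r_n$, with $r_n\to0$.

For $j\neq j'$ we approximate $f(z)=w(z,\lambda_j,\lambda_{j'})/n$ by a staircase. Start with $F_0=0$ and $\zeta_1=\delta^2$. Given $\zeta_l$, put
\[
J_l=\frac{2I_0}{4-\zeta_l},\qquad F_l=F_{l-1}+J_l .
\]
If $F_l\leq f(0)$, choose $\zeta_{l+1}\in[0,\zeta_l)$ with $f(\zeta_{l+1})=F_l$. Otherwise stop. Since $I_0/2\leq J_l\leq I_0$, this produces at most $1+2f(0)/I_0$ thresholds. For $z\geq0$ they obey
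\begin{equation}
f(z)\leq\sum_{\zeta_l>z}J_l\leq\sum_{\zeta_l\geq z}J_l\leq f(z)+I_0 .\label{stair}
\end{equation}
Indeed, suppose exactly $l$ thresholds exceed $z$. Then $f(z)\leq f(\zeta_{l+1})=F_l$, or $f(z)\leq f(0)<F_l$ if $l$ is the last index. For the upper bound, $\zeta_l\geq z$ implies $f(z)\geq F_{l-1}\geq F_l-I_0$.

Take $L$ larger than all these counts, and extend each list to length $L$ with the value $-\delta^2$, which gives a link that is never active. Place $L$ creits $(j,q)$, $1\leq q\leq L$, at each $\lambda_j$. Their label $b_i$ is the $B$ component of $\lambda_j$. For $j\neq j'$, give the pair $(j,q)$, $(j',q')$ the entry of the list of $j,j'$ with index $l\equiv q+q'$ modulo $L$. Give the value $-\delta^2$ to pairs within a group. By Eq.~(\ref{zeta}) this defines a network of range $\delta$ with $N=nL$. Each creit of group $j$ meets each entry of the list exactly once in group $j'$.

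Fix $k$ and take any solution. Put $y_j=\hat Y^k(t,\lambda_j)$ and $\Delta(t)=\max_{j,q}|S_{jq}-y_j|$. Squared distances between spins differ by at most $4\Delta$ from those between the corresponding $y_j$. By Eq.~(\ref{stair}), the total weight $\sum_{q'}\theta J$ that a creit of group $j$ gives to group $j'$ lies between
\[
f(z+4\Delta)\quad\text{and}\quad f\big((z-4\Delta)_+\big)+I_0,
\]
where $z=|y_j-y_{j'}|^2$. This holds whatever values $\theta$ takes at the thresholds. The weight thus differs from $f(z)$ by at most $4\,\mathrm{Lip}(w)\Delta/n+I_0$. The missing term $j'=j$ is harmless because $P_yy=0$. For $nI_0\leq1$, comparison of Eqs.~(\ref{dyn}) and (\ref{mf}) gives
\begin{equation}
|\dot S_{jq}-\dot y_j|\leq C\Delta+nI_0+r_n ,\label{gron}
\end{equation}
with $C$ depending only on $w$. By Gronwall's inequality,
\[
\Delta(t)\leq e^{CT}\left[\Delta(0)+T(nI_0+r_n)\right].
\]
Choose first $n$ large, then $I_0$ small, and then require $\Delta(0)$ to be small. Equations (\ref{gron}) and (\ref{close}) give Eq.~(\ref{track}), which proves the Proposition. Note that each creit has at most $n+2\max w/I_0$ possible partners, however large $L$ and hence $N$ are taken.

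We can now finish the proof of Theorem 1, with $M$ the sphere. Mixing a motion with a small fraction of resting, uniformly distributed spins preserves $\tau=0$ and makes $Q$ uniformly positive. The space of motions is separable. Hence there is a sequence $\pi_1,\pi_2,\dots$, dense among the motions with $\tau=0$, each member of which has $\tau=0$ and uniformly positive $Q$.

Each $\pi_k$ can be approximated by the uniform distribution on finitely many smooth paths $\gamma_1,\dots,\gamma_r$. Fix a unit vector $a_0$. Solving $\dot g_l=(\dot\gamma_l\gamma_l^T-\gamma_l\dot\gamma_l^T)g_l$ with $g_l(0)a_0=\gamma_l(0)$, we write $\gamma_l(t)=g_l(t)a_0$ with $g_l(t)\in SO(d)$. Every such path of rotations deforms smoothly to the constant identity. So there is a smooth family $g(t,\sigma)$, periodic in $\sigma$, that passes through all the $g_l$. Reparametrize $\sigma$ so that the family rests at each $g_l$ on an arc of measure close to $1/r$. The norms of the remaining paths stay bounded under this reparametrization.

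Now $X(t,a,\sigma)=g(t,\sigma)a$ is a layered flow. Its motion is close to $\pi_k$ whenever $m$ depends only on $a$ and is sufficiently concentrated near $a_0$. One such $m$ serves for $\pi_1,\dots,\pi_p$ together. As the approximation improves, the angular momentum of $X$ tends to zero in $L^2(0,T)$, and its inertia matrix tends uniformly to that of $\pi_k$. By Eq.~(\ref{frame}), $\Omega\to0$ in $L^2(0,T)$, so the motion of $\hat X$ also tends to $\pi_k$.

The map $b\mapsto\hat X(\cdot,b)$ is Lipschitz into $\mathcal H$. The Proposition with small $\delta$ therefore gives a network of range $1/p$ that reproduces each of $\pi_1,\dots,\pi_p$ within $1/p$. These networks do not depend on $\pi$. Given $\pi$, choose $k(p)\leq p$ with $\pi_{k(p)}\to\pi$. This proves Theorem 1.

We turn to the second part, the recovery of space. It was argued in \cite{VF} that a distance should depend on the whole matrix of relations. We use the shortest path rule familiar from manifold learning \cite{TSL,ACPV}. In a network of range $\epsilon$, call two creits adjacent if $I_{ij}\geq I_0(1-\epsilon/4)$. As in \cite{VF}, relations below the threshold are included. Put
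\begin{equation}
D_{ij}=\sqrt\epsilon\;n_{ij},\label{D}
\end{equation}
where $n_{ij}$ is the least number of steps between adjacent creits that lead from $i$ to $j$. The triangle inequality holds exactly. The rule requires no knowledge of the spins or of the individual couplings. Below $\langle\cdot\rangle$ is the average over the creits.

\medskip
\noindent\textbf{Theorem 2.} \emph{For $d=6$ there is one sequence of networks, with ranges $\epsilon\to0$, that has the following property. Let $u$ be any divergence free field that is square integrable on $(0,T)\times\mathbb T^3$ for every $T$. For each network there are a nonempty open set of initial states, rotations $R(t)$ and smooth paths $x_i(t)\in\mathbb T^3$ such that, for every $T$ and all sufficiently small $\epsilon$, all solutions starting in that set obey}
\begin{gather}
\max_i\|R^TS_i-\iota(x_i)\|_*\leq\epsilon ,\label{pos}\\
\max_{i,j,\;t\leq T}|D_{ij}-\mathrm{dist}(x_i,x_j)|\leq C\sqrt\epsilon .\label{dist}
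\end{gather}
\emph{Here $\mathrm{dist}$ is the flat distance and $C$ is an absolute constant. The distribution of the $x_i(t)$ tends to the uniform one, uniformly for $t\leq T$. For every continuous field $\phi$,}
\begin{equation}
\int_0^T\!\langle|\dot x_i-\phi(t,x_i)|^2\rangle dt\to\int_0^T\!\!\int|u-\phi|^2dx\,dt .\label{vel}
\end{equation}

Expanding the squares in Eq.~(\ref{vel}) shows that the current $\langle\dot x_i\,\delta(x-x_i)\rangle$ converges weakly to $u$ and that the time integral of the kinetic energy converges too. In the limit no energy is left in microscopic agitation.

For the proof take smooth divergence free fields $u^1,u^2,\dots$ that are dense for $L^2$ convergence on bounded time intervals. Their flow maps, carried to $M=\iota(\mathbb T^3)$, are layered flows $X^k$ that do not depend on $\sigma$. The $p$th network is given by the Proposition for $X^1,\dots,X^p$, with $m=1$, final time $p$, and $\delta\leq\epsilon=1/p$. For the $k$th flow define $x_i$ by $\iota(x_i)=X^k(t,b_i)$ and let $R$ be the frame (\ref{frame}). Then $\dot x_i=u^k(t,x_i)$.

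There are finitely many flows, and they are smooth and preserve volume. So we can take $\delta$ small enough that the following holds for all $k\leq p$ and $T\leq p$. Equation (\ref{pos}) is satisfied. The points $x_i(t)$ are $\epsilon$-dense, and their distribution is within $\epsilon$ of the uniform one. The two sides of Eq.~(\ref{vel}), with $u^k$ in place of $u$, differ by at most $\epsilon$ for the first $p$ members of a fixed dense sequence of smooth fields $\phi$. Given $u$, choose $k(p)\leq p$ with $u^{k(p)}\to u$. The triangle inequality in $L^2$ then gives Eq.~(\ref{vel}) for all continuous $\phi$.

It remains to prove Eq.~(\ref{dist}). By Eq.~(\ref{zeta}),
\[
\left|4(1-I_{ij}/I_0)-|S_i-S_j|^2\right|\leq4\epsilon^2/3 .
\]
A short chord of $M$ differs from the flat distance by a term cubic in its length. Together with Eq.~(\ref{pos}) this gives an absolute constant $C_2$ with two properties. Adjacent creits have $\mathrm{dist}\leq\sqrt\epsilon+C_2\epsilon$, and creits with $\mathrm{dist}\leq\sqrt\epsilon-C_2\epsilon$ are adjacent. The first property gives
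\[
\mathrm{dist}(x_i,x_j)\leq(1+C_2\sqrt\epsilon)D_{ij}.
\]
For the opposite bound, cut a shortest segment from $x_i$ to $x_j$ into pieces of length at most $\sqrt\epsilon-(C_2+2)\epsilon$, and replace each cut point by a creit within $\epsilon$ of it. Successive creits coincide or are adjacent, so
\[
D_{ij}\leq\frac{\mathrm{dist}(x_i,x_j)}{1-(C_2+2)\sqrt\epsilon}+\sqrt\epsilon .
\]
Since the torus is bounded, this proves Theorem 2.

The theorem covers every Leray solution of the periodic Navier--Stokes equations, decaying or stirred, at any viscosity. Neither regularity nor uniqueness is needed. Moreover, at fixed viscosity the unforced Leray solutions with bounded initial energy form a relatively compact set in $L^2((0,T)\times\mathbb T^3)$ \cite{Temam}. Finitely many $u^k$ approximate all of them. Thus one finite network reproduces all these decaying flows on $[0,T]$ with any prescribed accuracy.

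The construction stores the choice of the flow in small offsets between spins, which the dynamics then amplifies. Let us show that a large sensitivity cannot be avoided. Consider the shear flows
\begin{equation}
u^\beta=\beta e^{-\omega t}\,(\psi(x_2),0,0),\qquad\psi=\sin(2\sqrt3x_2),
\end{equation}
with $\omega=12\nu$ and $1\leq\beta\leq2$. They solve the Navier--Stokes equations with viscosity $\nu\geq0$. Let $\pi^\beta$ be the image under $\iota$ of their trajectories, with uniformly distributed starting points. The matrix $(\partial_1\iota)\iota^T$ contains no second harmonic in $x_2$, so $\pi^\beta$ has $\tau=0$. The family is compact, so the networks of Theorem 1 realize it uniformly in $\beta$. Fluid particles with a common starting point separate by at most $T|\beta-\beta'|$, whatever the viscosity. The spins cannot do as well.

\medskip
\noindent\textbf{Theorem 3.} \emph{Suppose that some sequence of networks has solutions $S_i(t,\beta)$ whose motions converge to $\pi^\beta$ uniformly in $\beta$. Suppose also that for all these networks and all $t\leq T$,}
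\[
\langle|S_i(t,\beta)-S_i(t,\beta')|^2\rangle^{1/2}\leq C_0|\beta-\beta'| .
\]
\emph{Then $12\sqrt2\,\nu C_0\geq1$. In particular no such solutions exist for the Euler equations, where $\nu=0$.}
\medskip

To prove this, write $S'=\partial_\beta S$ and $h=-N^{-1}\sum_{i>j}(I_{ij}-I_0)_+$. For each network the spins are Lipschitz in $(t,\beta)$. The derivatives of $I_{ij}$ vanish almost everywhere on the set where $I_{ij}=I_0$. Hence Eq.~(\ref{dyn}) gives $\partial_th=-\langle|\dot S|^2\rangle$ and $\partial_\beta h=-\langle\dot S\cdot S'\rangle$ almost everywhere. In the sense of distributions,
\begin{equation}
\partial_t\langle\dot S\cdot S'\rangle=\partial_\beta\langle|\dot S|^2\rangle .\label{closed}
\end{equation}

The angles $x_1,x_2$ are defined near $M$ in $\mathbb R^6$. Let $V$ and $\Phi$ be smooth on $\mathbb R^6$, with $V=\psi(x_2)\nabla x_1$ and $\Phi=\psi^2/2$ near $M$. Let $\mathcal D=DV-(DV)^T$, where $DV$ is the Jacobian matrix. On $M$ the vectors $\nabla x_1$ and $\nabla x_2$ are orthonormal, so $\mathcal DV=-\nabla\Phi$ there. For Lipschitz $S$ one has, by smooth approximation,
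\begin{equation}
\partial_t\langle V\cdot S'\rangle-\partial_\beta\langle V\cdot\dot S\rangle=\langle\mathcal D\dot S\cdot S'\rangle ,\label{curl}
\end{equation}
with all fields evaluated at $S$.

Put $\alpha=\beta e^{-\omega t}$. The assumed convergence implies that $\dot S-\alpha V\to0$ in mean square over creits, $t$ and $\beta$, and that the spins become uniformly distributed on $M$. In particular $\langle|V|^2\rangle\to1/2$ and $\langle\Phi\rangle\to1/4$. Along a subsequence $\langle V\cdot S'\rangle$ has a weak limit $\xi(t,\beta)$, with $|\xi|\leq C_0/\sqrt2$.

Since $S'$ is bounded in mean square, the right side of Eq.~(\ref{curl}) equals $-\alpha\,\partial_\beta\langle\Phi\rangle$ up to a term that tends to zero in $L^1$. It therefore tends to zero as a distribution. The limits of Eqs.~(\ref{curl}) and (\ref{closed}) are
\[
\partial_t\xi=\tfrac12e^{-\omega t},\qquad\partial_t(\alpha\xi)=\alpha e^{-\omega t}.
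\]
Together they give $\omega\xi=-e^{-\omega t}/2$. Letting $t\to0$ we get $\omega C_0/\sqrt2\geq1/2$, which proves Theorem 3.

To summarize, we have found all macroscopic motions of the unforced model of \cite{VF}. They are the motions with zero angular momentum, a condition that amounts to a choice of frame. The expectation that the model can produce turbulent flows is correct, and in the states constructed here the relations alone determine the flat space in which the flow takes place. The same networks also produce flows that violate the Navier--Stokes equations, so the model as such does not single these equations out. The couplings are designed, the admissible sets of initial states may be very small, and we have no useful bound on the number of creits. Which flows are typical for random couplings or under random large-scale forcing remains open.

\begin{thebibliography}{99}

\bibitem{FHP} U. Frisch, B. Hasslacher, and Y. Pomeau, Phys. Rev. Lett. \textbf{56}, 1505 (1986).

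\bibitem{EMY} R. Esposito, R. Marra, and H.-T. Yau, Commun. Math. Phys. \textbf{182}, 395 (1996).

\bibitem{QY} J. Quastel and H.-T. Yau, Ann. Math. \textbf{148}, 51 (1998).

\bibitem{MTX} P. van Meurs, K. Tsunoda, and L. Xu, arXiv:2612.30269.

\bibitem{DHM} Y. Deng, Z. Hani, and X. Ma, arXiv:2503.01800.

\bibitem{VF} A. J. Vidgop and I. Fouxon, \textit{Turbulence -- ``motion of multitude'': a multi-agent spin model for complex flows}, arXiv:0910.4923.

\bibitem{HK} R. Hegselmann and U. Krause, J. Artif. Soc. Soc. Simul. \textbf{5}, no. 3 (2002).

\bibitem{BHT} V. D. Blondel, J. M. Hendrickx, and J. N. Tsitsiklis, arXiv:0907.4662.

\bibitem{CF} F. Ceragioli and P. Frasca, arXiv:1010.0066.

\bibitem{SR} S. Tay Stamoulas and M. Rathinam, arXiv:1507.05530.

\bibitem{HMW} P. Hegarty, A. Martinsson, and E. Wedin, arXiv:1410.7330.

\bibitem{AL} A. Agrachev and C. Letrouit, arXiv:2404.08289.

\bibitem{GRR} B. Geshkovski, P. Rigollet, and D. Ruiz-Balet, arXiv:2411.04551.

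\bibitem{MB} S. Marcotte and J. Bruna, arXiv:2610.01981.

\bibitem{Tao} T. Tao, Dyn. Partial Differ. Equ. \textbf{14}, 219 (2017).

\bibitem{Hopfield} J. J. Hopfield, Proc. Natl. Acad. Sci. USA \textbf{79}, 2554 (1982).

\bibitem{SK} H. Sompolinsky and I. Kanter, Phys. Rev. Lett. \textbf{57}, 2861 (1986).

\bibitem{Filippov} A. F. Filippov, \textit{Differential Equations with Discontinuous Righthand Sides} (Kluwer, Dordrecht 1988).

\bibitem{Brenier} Y. Brenier, J. Amer. Math. Soc. \textbf{2}, 225 (1989).

\bibitem{RW} B. Roth and W. Whiteley, Trans. Amer. Math. Soc. \textbf{265}, 419 (1981).

\bibitem{Silling} S. A. Silling, J. Mech. Phys. Solids \textbf{48}, 175 (2000).

\bibitem{Medvedev} G. S. Medvedev, SIAM J. Math. Anal. \textbf{46}, 2743 (2014).

\bibitem{TSL} J. B. Tenenbaum, V. de Silva, and J. C. Langford, Science \textbf{290}, 2319 (2000).

\bibitem{ACPV} E. Arias-Castro, A. Channarond, B. Pelletier, and N. Verzelen, Electron. J. Stat. \textbf{15}, 722 (2021).

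\bibitem{Temam} R. Temam, \textit{Navier--Stokes Equations: Theory and Numerical Analysis} (North-Holland, Amsterdam 1977), Chap. III.

\end{thebibliography}
\end{document}
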